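\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bV}{\mathbb{V}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\eps}{\varepsilon}
\newcommand{\GP}{\mathrm{GP}}
\newcommand{\MF}{\mathrm{MF}}
\newcommand{\Ha}{\mathrm{H}}
\newcommand{\gs}{\mathrm{gs}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Dom}{Dom}

\title[Ground state of a mixture of Bose gases]{Short proofs for the ground state of a mixture of Bose gases}
\author{Claude}
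\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short, self-contained proofs of the two theorems of Michelangeli, Nam and Olgiati on trapped two-component Bose gases. In the Gross-Pitaevskii regime, the leading order of the energy and complete condensation follow from Dyson's original lemma, a one-body smoothing estimate and the completion of a square. Hard-core interactions are allowed. In the mean-field regime, Bogoliubov's correction and the norm approximation of the ground state follow from one coercivity bound and a passage to the limit in the eigenvalue equation.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

When two species of bosons are cooled together, each may condense into an orbital of its own; see \cite[Chapter 21]{PS} for the physics. Michelangeli, Nam and Olgiati \cite{MNO} derived this behaviour from the many-body Schr\"odinger operator in two scaling limits. Our purpose is to prove both of their theorems by more elementary means.

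There are $N_s=c_sN$ particles of species $s\in\{1,2\}$, where $c_1,c_2>0$ are fixed, $c_1+c_2=1$, and $N\to\infty$. The Hilbert space is
\[
\cH_{N_1,N_2}=L^2_{\rm sym}(\R^{3N_1})\otimes L^2_{\rm sym}(\R^{3N_2}).
\]
Particle $i$ has position $z_i$ and species $s_i$. Given traps $U_s$ and pair potentials $V_{st}=V_{ts}$, put $T_s=-\Delta+U_s$. We use the letters $i,j$ for particles and abbreviate $T_i=T_{s_i}$ (acting on $z_i$), $V_{ij}=V_{s_is_j}$, and so on. The Gross-Pitaevskii and mean-field Hamiltonians are
\begin{align*}
H_N^{\GP}&=\sum_iT_i+\sum_{i<j}V^N_{ij}(z_i-z_j),\qquad V^N_{st}(x)=N^2V_{st}(Nx),\\
H_N^{\MF}&=\sum_iT_i+\frac1N\sum_{i<j}V_{ij}(z_i-z_j).
\end{align*}
They are defined through their quadratic forms. Their ground state energies are $E_N^{\GP}$ and $E_N^{\MF}$.

Both effective functionals have the form
\begin{equation}\label{eq:E}
\cE[\varphi]=\sum_sc_s\langle\varphi_s,T_s\varphi_s\rangle+D(\rho_\varphi,\rho_\varphi),\qquad
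\rho_\varphi=(c_1|\varphi_1|^2,c_2|\varphi_2|^2).
\end{equation}
The Gross-Pitaevskii functional $\cE^{\GP}$ and the Hartree functional $\cE^{\Ha}$ correspond to
\[
D^{\GP}(\rho,\rho')=4\pi\sum_{s,t}\fa_{st}\int\rho_s\rho'_t,\qquad
D^{\Ha}(\rho,\rho')=\frac12\sum_{s,t}\int\rho_s\,(V_{st}*\rho'_t).
\]
Here $\fa_{st}$ is the scattering length of $V_{st}$:
\begin{equation}\label{eq:a}
4\pi\fa_{st}=\inf\Big\{\int_{\R^3}|\nabla f|^2+\tfrac12V_{st}|f|^2:\ \lim_{|x|\to\infty}f(x)=1\Big\}.
\end{equation}
We write $e_{\GP}$ and $e_{\Ha}$ for the infima of the functionals over $\varphi_s\in H^1(\R^3)$ with $\|\varphi_s\|_2=1$. For a normalised $\psi\in\cH_{N_1,N_2}$, the reduced density matrix $\gamma_\psi^{(k,\ell)}$ is the partial trace of $|\psi\rangle\langle\psi|$ that retains $k$ particles of the first species and $\ell$ of the second.

The main difficulty is the Gross-Pitaevskii lower bound. Dyson's lemma replaces $V^N$ by a softer potential of range $R$, but only around particles that are isolated at that scale. This requires $R\ll N^{-1/3}$. The elementary mean-field argument, which completes a square, requires a range much \emph{larger} than $N^{-1/3}$. Two observations close this gap.

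\begin{itemize}
\item With the other particles frozen, the Dyson potential felt by one particle is a sum of bumps with disjoint supports. It is therefore bounded by $C/(NR^3)$. Averaging it over a length $L$ costs only $CL/(NR^3)$ times the $H^1$ energy of that particle, and this permits $L\gg N^{-1/3}$.
\item The condition that particles be isolated need not be removed from the interaction. We complete the square for the empirical density of the isolated particles. What remains is a one-body problem from which a set of small volume has been deleted.
\end{itemize}

In the mean-field regime we complete the same square for a mollified potential. After the potential has been centred with respect to the condensate, the mollification error is small relative to the energy of the excitations. This bounds that energy uniformly in $N$, and compactness does the rest.

\section{Main results}

The assumptions are as follows.
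\begin{itemize}
\item[$(A_1)$] $U_s\in L^{3/2}_{\rm loc}(\R^3,\R)$ and $U_s(x)\to+\infty$ as $|x|\to\infty$.
\item[$(A_2^{\GP})$] Each $V_{st}:\R^3\to[0,+\infty]$ is measurable, radial and compactly supported, and $\fa_{11}\fa_{22}\ge\fa_{12}^2$.
\item[$(A_2^{\MF})$] Each $V_{st}:\R^3\to\R$ is measurable and radial, with $V_{st}^2\le C(1-\Delta)$. Moreover $\widehat V_{11}\ge0$, $\widehat V_{22}\ge0$ and $\widehat V_{11}\widehat V_{22}\ge(\widehat V_{12})^2$.
\end{itemize}
These are the hypotheses of \cite{MNO}, except that $(A_2^{\GP})$ does not require smoothness or boundedness. The first result is \cite[Theorem 2.1]{MNO}.

\begin{theorem}[Gross-Pitaevskii limit]\label{thm:GP}
Assume $(A_1)$ and $(A_2^{\GP})$.
\begin{itemize}
\item[(i)] The infimum $e_{\GP}$ is attained at a pair $(u_1,u_2)$, unique up to the phases of its components.
\item[(ii)] $E_N^{\GP}/N\to e_{\GP}$.
\item[(iii)] If $\|\psi_N\|=1$ and $\langle\psi_N,H_N^{\GP}\psi_N\rangle/N\to e_{\GP}$, then for all $k,\ell\ge0$, in trace norm,
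\[
\gamma_{\psi_N}^{(k,\ell)}\to|u_1^{\otimes k}\otimes u_2^{\otimes\ell}\rangle\langle u_1^{\otimes k}\otimes u_2^{\otimes\ell}|.
\]
\end{itemize}
\end{theorem}

For one species, the energy was found by Lieb, Seiringer and Yngvason \cite{LSY}, using the cell method and Temple's inequality as in \cite{LY}. Condensation was proved by Lieb and Seiringer \cite{LS02}, and with rotation in \cite{LS06}. The proof in \cite{MNO} follows Nam, Rougerie and Seiringer \cite{NRS}. It combines a Dyson lemma with momentum cut-off, a second moment estimate, the quantum de Finetti theorem and a Hellmann-Feynman argument. Nam, Ricaud and Triay \cite{NRT} reach a soft potential by iterating Dyson's lemma, which also simplifies the two-body case. Our smoothing step has the same aim as their iteration. For Fock space methods, which give rates, see \cite{NNRT,BSS} and the short proof on the torus in \cite{BBCO}. For the Lee-Huang-Yang term of mixtures, see \cite{Oli}.

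Our proof needs none of the tools just listed, apart from Dyson's lemma \cite{Dyson} in the form given in \cite{LY}. Several other ingredients are borrowed. Completing the square is Onsager's argument \cite{Ons}; see \cite{Lewin} for its use in mean-field limits. That the correlation energy lives on a set of small volume is the idea of \cite{LS02}, and Lemma \ref{lem:holes} plays the role of their generalised Poincar\'e inequality. Regarding frozen particles as small obstacles recalls homogenisation in perforated domains \cite{CM}. The trial state is a variant of the usual Jastrow and Dyson states, reviewed in \cite{Rou}. To our knowledge, the new point is the combination of the two observations in the introduction.

We use miscibility and the absence of magnetic fields in the many-body lower bound. Thus we prove the theorems of \cite{MNO} as stated, but not the extensions beyond these two conditions that are mentioned in remarks there.

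To state the second theorem, let $(u_1,u_2)$ be the positive Hartree minimiser and set
\[
h_s=T_s+\sum_tc_tV_{st}*u_t^2-\mu_s,\qquad
I_{st}=\int u_s^2\,(V_{st}*u_t^2),\qquad \kappa=\frac12\sum_sc_sI_{ss},
\]
where the constant $\mu_s$ is such that $h_su_s=0$. Let
\[
\fh_+=\{u_1\}^\perp\oplus\{u_2\}^\perp\subset L^2(\R^3)\oplus L^2(\R^3),
\]
and let $h$ be the restriction of $h_1\oplus h_2$ to $\fh_+$. Choose an orthonormal basis $(v_m)_{m\ge1}$ of real eigenfunctions of $h$, each belonging to one species. Let $K$ be the compression to $\fh_+$ of the operator with block kernels
\[
\sqrt{c_sc_t}\,u_s(x)V_{st}(x-y)u_t(y).
\]
The bosonic Fock space $\cF_+$ over $\fh_+$ is the tensor product of the Fock spaces over $\{u_1\}^\perp$ and $\{u_2\}^\perp$. With $a_m=a(v_m)$ and $K_{mn}=\langle v_m,Kv_n\rangle$, the Bogoliubov Hamiltonian of \cite{MNO} is
\begin{equation}\label{eq:Bog}
\begin{gathered}
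\bH=\bH_0+\bV,\qquad \bH_0=\mathrm d\Gamma(h),\\
\bV=\sum_{m,n}K_{mn}\big(a_m^*a_n+\tfrac12a_m^*a_n^*+\tfrac12a_ma_n\big)-\kappa.
\end{gathered}
\end{equation}
It is initially defined on finite sums of symmetric tensor products of vectors in $\Dom(h)$.

Deleting the occupation numbers of $u_1$ and $u_2$ defines an isometry $\cU_N:\cH_{N_1,N_2}\to\cF_+$, as in \cite{LNSS}. If $\Phi_{m,n}$ denotes the component of $\Phi\in\cF_+$ with $m$ and $n$ particles of the two species, then
\[
\cU_N^*\Phi=\sum_{m\le N_1}\sum_{n\le N_2}
\frac{a^*(u_1)^{N_1-m}}{\sqrt{(N_1-m)!}}\,\frac{a^*(u_2)^{N_2-n}}{\sqrt{(N_2-n)!}}\,\Phi_{m,n}.
\]
The second result is \cite[Theorem 2.2]{MNO}.

\begin{theorem}[Bogoliubov correction]\label{thm:MF}
Assume $(A_1)$ and $(A_2^{\MF})$.
\begin{itemize}
\item[(i)] The infimum $e_{\Ha}$ is attained at a pair $(u_1,u_2)$, unique up to the phases of its components.
\item[(ii)] $\bH$ is bounded below. The bottom $\lambda$ of the spectrum of its Friedrichs extension is a simple isolated eigenvalue, with normalised eigenvector $\Phi^{\gs}$.
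\item[(iii)] $E_N^{\MF}-Ne_{\Ha}\to\lambda$.
\item[(iv)] Normalised ground states $\psi_N$ of $H_N^{\MF}$ satisfy $\|\psi_N-\cU_N^*\Phi^{\gs}\|\to0$ for a suitable choice of phases.
\end{itemize}
\end{theorem}

For one species and bounded potentials of positive type, such results are due to Seiringer \cite{Sei} and to Grech and Seiringer \cite{GS}, who also begin by completing a square. Singular potentials were treated by Lewin, Nam, Serfaty and Solovej \cite{LNSS}, and \cite{MNO} adapts their method. It requires condensation as a separate input, estimates on a truncated Fock space, and localisation in the number of excitations. Part (ii) is deduced there from the diagonalisation theorem of \cite{NNS}. We replace the first three steps by Propositions \ref{prop:coercive} and \ref{prop:core}, and we prove (ii) directly.

Theorem \ref{thm:GP} is proved in Section \ref{sec:GP} and Theorem \ref{thm:MF} in Section \ref{sec:MF}. Constants $C$ are independent of $N$.

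\section{Proof of Theorem \ref{thm:GP}}\label{sec:GP}

\subsection{The minimiser}
This subsection treats both functionals. Let $X_s$ be the form domain of $T_s$, with norm
\[
\|\psi\|_{X_s}^2=\int|\nabla\psi|^2+(1+|U_s|)|\psi|^2.
\]
The negative part of $U_s$ belongs to $L^{3/2}$, so it is infinitesimally form bounded by $-\Delta$. Hence
\begin{equation}\label{eq:X}
\|\psi\|_{X_s}^2\le C\langle\psi,(T_s+C)\psi\rangle.
\end{equation}
The space $C_c^\infty$ is dense in $X_s$, and the embedding of $X_s$ in $L^2$ is compact.

The condition on the scattering lengths says that $D^{\GP}(\rho,\rho)\ge0$ for all real $\rho_s\in L^2$. In the Hartree case, the Cauchy-Schwarz inequality gives
\begin{equation}\label{eq:conv}
\|V_{st}*(fg)\|_\infty\le C\|f\|_{H^1}\|g\|_2.
\end{equation}
The conditions on $\widehat V_{st}$ give $D^{\Ha}(\rho,\rho)\ge0$ for real $\rho_s\in C_c^\infty$. By \eqref{eq:conv} and density, this extends to finite sums of products $fg$ with real $f\in H^1$ and $g\in L^2$.

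\begin{lemma}\label{lem:min}
In either regime, the infimum $e$ of $\cE$ is attained at a positive pair $u$, and the minimiser is unique up to phases. Put $\sigma=\rho_u$ and
\[
W_s=8\pi\sum_t\fa_{st}\sigma_t\quad\text{or}\quad W_s=\sum_tV_{st}*\sigma_t,
\]
respectively, so that $2D(\rho,\sigma)=\sum_s\int W_s\rho_s$. Let $p_s=|u_s\rangle\langle u_s|$ and $q_s=1-p_s$. There are $\mu_s\in\R$ and $\tau>0$ such that $h_s=T_s+W_s-\mu_s$ has compact resolvent and
\begin{equation}\label{eq:gap}
h_su_s=0,\qquad h_s\ge\tau q_s,\qquad e=\sum_sc_s\mu_s-D(\sigma,\sigma).
\end{equation}
\end{lemma}

\begin{proof}
Since $D\ge0$, a minimising sequence is bounded in $X_1\times X_2$. A subsequence converges weakly there, and strongly in $L^2$ and $L^4$. The interaction term converges along it, by \eqref{eq:conv} in the Hartree case. So a minimiser $u$ exists, and we may take $u_s\ge0$. Its Euler-Lagrange equations are $h_su_s=0$. Testing them with $u_s$ gives the formula for $e$. Since $W_s\in L^3$ or $W_s\in L^\infty$, the operator $h_s$ has form domain $X_s$ and compact resolvent.

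We recall why its lowest eigenvalue $E$ is simple. Let $\varphi\ge0$ be an eigenfunction for $E$. Test its equation with $\theta^2/(\varphi+\eps)$, where $\theta\in C_c^\infty$ is real. This gives the usual logarithmic estimate
\[
\int\theta^2|\nabla\log(1+\varphi/\eps)|^2\le4\int|\nabla\theta|^2+2\int|U_s+W_s-\mu_s-E|\,\theta^2.
\]
If $\varphi$ vanished on a set of positive measure, Poincar\'e's inequality would bound $\log(1+\varphi/\eps)$ in $L^2_{\rm loc}$ uniformly as $\eps\to0$, forcing $\varphi=0$. Thus $\varphi>0$ almost everywhere. The positive and negative parts of any real ground state are ground states or zero. Hence every real ground state has a strict sign, and no two are orthogonal. So $E$ is simple. The eigenfunction $u_s\ge0$ is not orthogonal to the positive ground state. Therefore it is the ground state, $E=0$, and the gap in \eqref{eq:gap} follows.

Finally, for any normalised pair $\varphi$,
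\[
\cE[\varphi]-e=\sum_sc_s\langle\varphi_s,h_s\varphi_s\rangle+D(\rho_\varphi-\sigma,\rho_\varphi-\sigma)\ge\tau\sum_sc_s\|q_s\varphi_s\|^2.
\]
This proves uniqueness.
\end{proof}

Part (i) of both theorems is now proved. For the rest of this section, $H_N=H_N^{\GP}$ and $D=D^{\GP}$.

\subsection{Energy upper bound}
Fix real normalised $\varphi_1,\varphi_2\in C_c^\infty$ and $\eps>0$. Choose radial functions $0\le f_{st}=f_{ts}\le1$, equal to $1$ outside a ball, such that
\[
\int G_{st}\le4\pi\fa_{st}+\eps,\qquad G_{st}:=|\nabla f_{st}|^2+\tfrac12V_{st}f_{st}^2.
\]
To obtain them, replace a near-minimiser $f$ in \eqref{eq:a} by $\min\{1,(1+\delta)|f|\}$ with $\delta>0$ small, and average over rotations. Put
\[
\Theta=\prod_i\varphi_i(z_i),\qquad F=\min_{i<j}f_{ij}\big(N(z_i-z_j)\big),\qquad\Psi=F\Theta\in\cH_{N_1,N_2}.
\]
We have $F=1$ unless some pair of particles is within distance $C/N$. Summing over the pairs gives, for every $i$,
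\begin{equation}\label{eq:bad}
\int(1-F^2)\big(\Theta^2+|\Theta\,T_i\Theta|\big)\le CN^2N^{-3}.
\end{equation}
Indeed, both terms in the bracket are products of integrable one-body functions. In each pair of variables at least one carries a bounded factor $\varphi_s^2$, and we integrate that variable first. In particular $\|\Psi\|^2=1-O(N^{-1})$.

Integration by parts gives
\[
\langle\Psi,H_N\Psi\rangle=\sum_i\int F^2\Theta\,T_i\Theta+\int\Big(\sum_i|\nabla_iF|^2+\sum_{i<j}V^N_{ij}(z_i-z_j)F^2\Big)\Theta^2.
\]
Almost everywhere, the gradient of $F$ equals that of one of the functions in the minimum. The last bracket is therefore at most $2N^2\sum_{i<j}G_{ij}(N(z_i-z_j))$. Now use \eqref{eq:bad} and the fact that $N^3G_{st}(N\,\cdot)$ converges weakly to $(\int G_{st})\delta_0$. We obtain
\[
\limsup_{N\to\infty}\frac{E_N^{\GP}}N\le\sum_sc_s\langle\varphi_s,T_s\varphi_s\rangle+\sum_{s,t}c_sc_t(4\pi\fa_{st}+\eps)\int\varphi_s^2\varphi_t^2.
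\]
Letting $\eps\to0$ and then $\varphi_s\to u_s$ in $X_s$ yields
\begin{equation}\label{eq:upper}
\limsup_{N\to\infty}E_N^{\GP}/N\le e_{\GP}.
\end{equation}

\subsection{Two one-body lemmas}
Let $\eta_r$ be the uniform probability density on the shell $\{r/2<|x|<r\}$. We fix
\[
R=N^{-3/8},\qquad L=N^{-1/4},\qquad b_N=\eta_R*\eta_L.
\]
Thus $NR^3=N^{-1/8}$. We take $N$ so large that all $V^N_{st}$ are supported in $B(0,R/2)$.

\begin{lemma}[Dyson]\label{lem:Dyson}
For $\psi\in H^1(B(0,R))$,
\[
\int_{B(0,R)}|\nabla\psi|^2+\tfrac12V^N_{st}|\psi|^2\ge\frac{4\pi\fa_{st}}N\int\eta_R|\psi|^2.
\]
\end{lemma}

\begin{proof}
By scaling, $V_{st}^N$ has scattering length $\fa_{st}/N$. For $R/2<r<R$ and almost every $\omega\in\mathbb S^2$, the radial function $x\mapsto|\psi(\min\{|x|,r\}\omega)|$ equals $|\psi(r\omega)|$ at infinity. By \eqref{eq:a} and homogeneity,
\[
\int_0^R\big(|\partial_\varrho\psi(\varrho\omega)|^2+\tfrac12V_{st}^N(\varrho)|\psi(\varrho\omega)|^2\big)\varrho^2\,d\varrho\ge\frac{\fa_{st}}N|\psi(r\omega)|^2.
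\]
Integrate against the probability measure $4\pi\eta_R(r)r^2\,dr$, and then over $\omega$.
\end{proof}

The next lemma says that the gap in \eqref{eq:gap} survives the deletion of a small set.

\begin{lemma}\label{lem:holes}
There is a sequence $\delta_N\to0$ such that, for $s=1,2$, all $\psi\in X_s$ and all measurable $\Omega\subset\R^3$ with $|\Omega|\le40N^{-1/8}$,
\[
\int_{\Omega^c}\big(|\nabla\psi|^2+(b_N*W_s)|\psi|^2\big)+\int(U_s-\mu_s)|\psi|^2\ge\tau\|q_s\psi\|^2-\delta_N\|\psi\|_{X_s}^2.
\]
\end{lemma}

\begin{proof}
Suppose not. Then there are $s$, $\delta>0$ and, along a sequence $N\to\infty$, sets $\Omega_N$ and functions $\psi_N$ with $\|\psi_N\|_{X_s}=1$ for which the left side is at most $\tau\|q_s\psi_N\|^2-\delta$. Pass to a subsequence such that $\psi_N\to\psi$ weakly in $X_s$ and strongly in $L^2$. Since $|\Omega_N|\to0$ and $b_N*W_s\to W_s$ in $L^3$, we may also assume that almost everywhere
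\[
\psi_N\to\psi,\qquad\mathbf 1_{\Omega_N^c}\to1,\qquad b_N*W_s\to W_s.
\]
Then $\mathbf 1_{\Omega_N^c}\nabla\psi_N\rightharpoonup\nabla\psi$ in $L^2$, so the gradient term is lower semicontinuous. Fatou's lemma applies to the terms containing $b_N*W_s\ge0$ and $(U_s)_+$. The term containing $(U_s)_-\in L^{3/2}$ converges, because $|\psi_N|^2\rightharpoonup|\psi|^2$ in $L^3$. Hence $\langle\psi,h_s\psi\rangle\le\tau\|q_s\psi\|^2-\delta$, contradicting \eqref{eq:gap}.
\end{proof}

\subsection{Energy lower bound}

\begin{proposition}\label{prop:lower}
Fix $C_0>0$. Uniformly over normalised $\Psi$ with $\langle\Psi,H_N\Psi\rangle\le C_0N$,
\begin{equation}\label{eq:lower}
\langle\Psi,H_N\Psi\rangle\ge Ne_{\GP}+\tau\sum_i\|q_i\Psi\|^2-o(N).
\end{equation}
\end{proposition}

\begin{proof}
Since the interaction is non-negative, \eqref{eq:X} gives
\begin{equation}\label{eq:apriori}
\sum_i\int|\nabla_i\Psi|^2+(1+|U_i(z_i)|)|\Psi|^2\le CN.
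\end{equation}
This is the only a priori information that we use.

\smallskip
\noindent\textbf{Step 1: Dyson's lemma.}
Let $\Omega_i=\bigcup_{k\ne i}B(z_k,2R)$, so that $|\Omega_i|\le40N^{-1/8}$. Let $\chi_i$ be the indicator of $z_i\notin\Omega_i$, that is, of particle $i$ being isolated. For $j\ne i$, let $\chi_{ij}$ be the indicator of
\[
|z_j-z_k|\ge2R\quad\text{for all }k\notin\{i,j\}.
\]
Neither $\Omega_i$ nor $\chi_{ij}$ depends on $z_i$, and $\chi_{ij}\ge\chi_i\chi_j$.

Freeze all variables except $z_i$. The balls $B(z_j,R)$ with $\chi_{ij}=1$ are disjoint subsets of $\Omega_i$. Apply Lemma \ref{lem:Dyson} in each of them, discard the remaining non-negative terms, and integrate over the frozen variables. This gives
\begin{equation}\label{eq:step1}
\int(1-\chi_i)|\nabla_i\Psi|^2+\frac12\sum_{j\ne i}V^N_{ij}(z_i-z_j)|\Psi|^2\ge\int w_i(z_i)|\Psi|^2,
\end{equation}
where
\[
w_i(x)=\frac{4\pi}N\sum_{j\ne i}\fa_{ij}\chi_{ij}\,\eta_R(x-z_j).
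\]
The summands have disjoint supports, so $\|w_i\|_\infty\le C/(NR^3)=CN^{1/8}$.

\smallskip
\noindent\textbf{Step 2: smoothing.}
For $\psi\in H^1(\R^3)$ and $y\in\R^3$,
\[
\big\||\psi(\cdot+y)|^2-|\psi|^2\big\|_1\le2|y|\,\|\psi\|_2\|\nabla\psi\|_2\le|y|\,\|\psi\|_{H^1}^2.
\]
The function $\zeta=\eta_R*\eta_L*\eta_L$ is a probability density supported in $|y|\le3L$. Consequently
\[
\Big|\int(w_i-w_i*\zeta)|\psi|^2\Big|\le3L\|w_i\|_\infty\|\psi\|_{H^1}^2\le CN^{-1/8}\|\psi\|_{H^1}^2.
\]
Apply this in the variable $z_i$, on which the function $w_i$ does not depend. By \eqref{eq:apriori},
\begin{equation}\label{eq:step2}
\sum_i\int w_i(z_i)|\Psi|^2\ge\sum_i\int(w_i*\zeta)(z_i)|\Psi|^2-CN^{7/8}.
\end{equation}

\smallskip
\noindent\textbf{Step 3: completing the square.}
Consider the smeared densities of the isolated particles,
\[
\nu_s=\frac1N\sum_{j:\,s_j=s}\chi_j\,b_N(\cdot-z_j).
\]
We have $\eta_R*\zeta=b_N*b_N\ge0$ and $(b_N*b_N)(0)\le CL^{-3}=CN^{3/4}$. Using $\fa_{ij}\ge0$ and $\chi_{ij}\ge\chi_i\chi_j$, we find for every configuration
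\begin{align*}
\sum_i(w_i*\zeta)(z_i)&\ge\frac{4\pi}N\sum_{i\ne j}\fa_{ij}\chi_i\chi_j\,(b_N*b_N)(z_i-z_j)\\
&\ge ND(\nu,\nu)-CN^{3/4}.
\end{align*}
The sum over $i\neq j$ runs over ordered pairs. Since $D(\nu-\sigma,\nu-\sigma)\ge0$, we have $D(\nu,\nu)\ge2D(\nu,\sigma)-D(\sigma,\sigma)$. Hence
\begin{equation}\label{eq:step3}
\sum_i(w_i*\zeta)(z_i)\ge\sum_i\chi_i\,(b_N*W_i)(z_i)-ND(\sigma,\sigma)-CN^{3/4}.
\end{equation}

\smallskip
\noindent\textbf{Conclusion.}
Sum \eqref{eq:step1} over $i$, insert \eqref{eq:step2} and \eqref{eq:step3}, and use the identity $\sum_i\mu_i-ND(\sigma,\sigma)=Ne_{\GP}$ from \eqref{eq:gap}. We obtain
\begin{align*}
\langle\Psi,H_N\Psi\rangle\ge{}&Ne_{\GP}-CN^{7/8}\\
&+\sum_i\int\chi_i\big(|\nabla_i\Psi|^2+(b_N*W_i)(z_i)|\Psi|^2\big)+(U_i(z_i)-\mu_i)|\Psi|^2.
\end{align*}
Apply Lemma \ref{lem:holes} to the $i$-th summand, in the variable $z_i$ and with $\Omega=\Omega_i$. By \eqref{eq:apriori} the errors add up to at most $C\delta_NN$. This proves \eqref{eq:lower}.
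\end{proof}

Together with \eqref{eq:upper}, this proves Theorem \ref{thm:GP}(ii).

\subsection{Convergence of density matrices}
Let $\psi_N$ be as in (iii). Then \eqref{eq:lower} gives $\sum_i\|q_i\psi_N\|^2=o(N)$. By symmetry within each species, $\max_i\|q_i\psi_N\|\to0$. Let $P$ be the projection onto $u_1^{\otimes k}\otimes u_2^{\otimes\ell}$. It is a product of $k+\ell$ commuting projections $p_i$, so
\[
1-\Tr P\gamma_{\psi_N}^{(k,\ell)}\le(k+\ell)\max_i\|q_i\psi_N\|^2\to0.
\]
Every density matrix $\gamma$ satisfies $\Tr|\gamma-P|\le2(1-\Tr P\gamma)^{1/2}$: this is an identity for pure states, and it follows in general by convexity. Part (iii) is proved.\qed

\section{Proof of Theorem \ref{thm:MF}}\label{sec:MF}

Now $H_N=H_N^{\MF}$ and $D=D^{\Ha}$. The $W_s$ are bounded, and
\[
V_{st}^2\le C(1-\Delta)\le C(1+h_s).
\]
Thus $H_N$ is self-adjoint on $\Dom(\sum_ih_i)$ and has compact resolvent. Under $\cU_N$, the operator $\sum_ih_i$ becomes $\bH_0$, and $\sum_iq_i$ becomes the number operator $\cN$. We use the same symbols on both spaces. By \eqref{eq:gap}, $\bH_0\ge\tau\cN$. We shall also use the elementary bound
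\begin{equation}\label{eq:pair}
\Big\|\sum_{m,n}k_{mn}a_m^*a_n^*\Phi\Big\|\le(M+2)\|k\|_{\ell^2}\|\Phi\|\qquad\text{if }\cN\Phi=M\Phi.
\end{equation}

\subsection{A coercivity bound}
For even potentials $Y_{st}=Y_{ts}$, define the centred kernels
\[
\widetilde Y_{st}(x,y)=Y_{st}(x-y)-(Y_{st}*u_t^2)(x)-(Y_{st}*u_s^2)(y)+\int u_s^2\,(Y_{st}*u_t^2).
\]
They are obtained by integrating $Y_{st}$ against $(\delta_x-u_s^2)\otimes(\delta_y-u_t^2)$. Writing $\widetilde Y_{ij}$ for multiplication by $\widetilde Y_{s_is_j}(z_i,z_j)$, we have
\begin{equation}\label{eq:centred}
p_i\widetilde Y_{ij}p_i=p_j\widetilde Y_{ij}p_j=0.
\end{equation}
Put $J_s=V_{ss}*u_s^2-I_{ss}$. This function is bounded and $p_sJ_sp_s=0$. The definition of $\widetilde V$ gives
\[
\frac1N\sum_{i<j}\big(V_{ij}(z_i-z_j)-\widetilde V_{ij}\big)=\sum_iW_i(z_i)-\frac1N\sum_iJ_i(z_i)-ND(\sigma,\sigma)-\kappa.
\]
By \eqref{eq:gap} we therefore have the exact identity
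\begin{equation}\label{eq:identity}
H_N-Ne_{\Ha}=\bH_0+\frac1N\sum_{i<j}\widetilde V_{ij}-\frac1N\sum_iJ_i(z_i)-\kappa.
\end{equation}

\begin{proposition}\label{prop:coercive}
$H_N-Ne_{\Ha}\ge\frac12\bH_0-C$.
\end{proposition}

\begin{proof}
Let $\theta_\eps\in C_c^\infty(B(0,\eps))$ be a radial probability density. Split $V=V^\eps+Y$, where $V^\eps_{st}=V_{st}*\theta_\eps*\theta_\eps$. By \eqref{eq:conv}, $V^\eps$ is bounded and continuous.

\smallskip
\noindent\textbf{The regular part.}
For compactly supported real measures $\nu_1,\nu_2$, positivity of $D$ at $\theta_\eps*\nu$ gives
\[
\sum_{s,t}\iint V_{st}^\eps(x-y)\,d\nu_s(x)\,d\nu_t(y)\ge0.
\]
Since $V^\eps$ is bounded, this extends to all finite real measures. Take $\nu_s=\sum_{i:\,s_i=s}(\delta_{z_i}-u_s^2)$ and remove the $N$ diagonal terms. This gives
\begin{equation}\label{eq:regular}
\frac1N\sum_{i<j}\widetilde{V^\eps}_{ij}\ge-2\max_{s,t}\|V^\eps_{st}\|_\infty.
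\end{equation}

\smallskip
\noindent\textbf{The remainder is small.}
For $\psi\in H^1(\R^3)$ and $y\in\R^3$, the Cauchy-Schwarz inequality gives
\begin{align*}
\int|V_{st}|\,\big||\psi(\cdot+y)|^2-|\psi|^2\big|&\le\|\psi(\cdot+y)-\psi\|_2\big(\|V_{st}\psi(\cdot+y)\|_2+\|V_{st}\psi\|_2\big)\\
&\le C|y|\,\|\psi\|_{H^1}^2.
\end{align*}
Averaging over $y$, we get $\pm Y_{st}(\cdot-z)\le C\eps(1-\Delta)$ for every $z$. In particular $\|Y_{st}*u_t^2\|_\infty\le C\eps$, and hence
\begin{equation}\label{eq:Yform}
\pm\widetilde Y_{ij}\le C\eps(1+h_i).
\end{equation}
Multiplication by $Y_{st}(x-y)$ is bounded from $H^1(\R^6)$ to $L^2(\R^6)$ uniformly in $\eps$, because $V^\eps$ is an average of translates of $V$. It tends to zero on $C_c^\infty(\R^6)$, because $V^\eps\to V$ in $L^2_{\rm loc}$. By density,
\[
\beta_\eps:=\max_{s,t}\|Y_{st}(x-y)u_s(x)u_t(y)\|_{L^2(\R^6)}\to0\qquad(\eps\to0).
\]

\smallskip
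\noindent\textbf{Summing the remainder.}
Let $Q_{ij}=1-p_ip_j$. By \eqref{eq:centred},
\[
\widetilde Y_{ij}=Q_{ij}\widetilde Y_{ij}Q_{ij}+q_iq_j\widetilde Y_{ij}p_ip_j+p_ip_j\widetilde Y_{ij}q_iq_j.
\]
The projection $Q_{ij}$ commutes with $h_i$, and $Q_{ij}\le q_i+q_j\le(h_i+h_j)/\tau$. So \eqref{eq:Yform} yields
\[
\pm\frac1N\sum_{i<j}Q_{ij}\widetilde Y_{ij}Q_{ij}\le C\eps\,\bH_0.
\]
The other terms give $A+A^*$, where in second quantisation
\[
A=\frac1{2N}\sum_{s,t}\sum_{m,n}\langle v_m\otimes v_n,Y_{st}\,u_s\otimes u_t\rangle\,a_m^*a_n^*\,a(u_t)a(u_s).
\]
The factor $a(u_t)a(u_s)$ preserves $\cN$ and has norm at most $N$ on $\cH_{N_1,N_2}$. Thus \eqref{eq:pair} gives $\pm(A+A^*)\le C\beta_\eps(\cN+1)$.

Inserting these bounds and \eqref{eq:regular} in \eqref{eq:identity}, we find
\[
H_N-Ne_{\Ha}\ge(1-C\eps-C\beta_\eps)\bH_0-C_\eps,
\]
with $C$ independent of $\eps$. It remains to fix $\eps$ small enough.
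\end{proof}

\subsection{Vectors with finitely many excitations}
Let $\cD\subset\cF_+$ be the linear span of the occupation number basis built from the $v_m$. It consists of finite sums of eigenvectors of $\bH_0$, and is a core for $\bH_0$. The operator $K$ is Hilbert-Schmidt, since $V_{st}^2\le C(1-\Delta)$ and $u_s\in H^1$. Hence $\bH$ is defined on $\cD$.

\begin{proposition}\label{prop:core}
For every $\chi\in\cD$, $\ \cU_N(H_N-Ne_{\Ha})\,\cU_N^*\chi\to\bH\chi$ in norm.
\end{proposition}

\begin{proof}
We may take $\chi$ to be a basis vector. Complete $(v_m)$ by the two condensate modes $u_1,u_2$ to a basis $(v_\alpha)$ of $L^2\oplus L^2$. Then
\[
\frac1N\sum_{i<j}\widetilde V_{ij}=\frac1{2N}\sum_{\alpha,\beta,\gamma,\delta}\langle v_\alpha\otimes v_\beta,\widetilde V\,v_\gamma\otimes v_\delta\rangle\,a_\alpha^*a_\beta^*a_\delta a_\gamma.
\]
On $\cU_N^*\chi$, only a fixed finite set of pairs $(\gamma,\delta)$ contributes. For each such pair the coefficients are square summable in $(\alpha,\beta)$, because $\widetilde V\,v_\gamma\otimes v_\delta\in L^2$. Each creation or annihilation operator of the mode $u_s$ produces a factor $\sqrt{c_sN}\,(1+O(N^{-1}))$. The remaining operators produce vectors that do not depend on $N$. Thus the terms with at most one condensate index are $O(N^{-1/2})$ in norm.

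By \eqref{eq:centred}, a coefficient vanishes if $\alpha,\gamma$ are both condensate indices, or if $\beta,\delta$ are. So the only other terms have exactly two condensate indices, one in each of these pairs. In such terms, $\widetilde V$ may be replaced by $V$, by orthogonality. If the two excited modes $m,n$ have species $s,t$, the coefficient is $K_{mn}/\sqrt{c_sc_t}$. The choices $(\gamma,\delta)$, $(\alpha,\beta)$, $(\beta,\gamma)$, $(\alpha,\delta)$ of condensate indices therefore contribute, in the limit,
\[
\tfrac12\sum K_{mn}a_m^*a_n^*,\quad\tfrac12\sum K_{mn}a_ma_n,\quad\tfrac12\sum K_{mn}a_m^*a_n,\quad\tfrac12\sum K_{mn}a_m^*a_n.
\]
Since $p_sJ_sp_s=0$, the same counting shows that $N^{-1}\sum_iJ_i(z_i)\,\cU_N^*\chi$ is $O(N^{-1/2})$. Now compare \eqref{eq:identity} with \eqref{eq:Bog}.
\end{proof}

\subsection{The Bogoliubov Hamiltonian}
We prove (ii). By \eqref{eq:pair}, $\bV$ maps the sector $\cN=M$ into the sectors $M$ and $M\pm2$ with norm at most $C(M+1)$. Hence $\pm\bV\le C(\cN+1)$. Combining this with Propositions \ref{prop:coercive} and \ref{prop:core}, we get
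\[
\tfrac12\bH_0-C\le\bH\le C(\bH_0+1).
\]
This holds first on $\cD$, and then by continuity on the form domain of $\bH_0$. So $\bH$ is bounded below, its Friedrichs extension has the same form domain as $\bH_0$, and $\cD$ is a form core. The eigenvalues of $h$ are at least $\tau$ and tend to infinity. Thus $\bH_0$ has compact resolvent, and so does $\bH$. In particular $\lambda$ is an isolated eigenvalue.

It is simple because of the next lemma: a ground space of dimension at least two would contain a non-zero vector with no vacuum component. The proof uses Bogoliubov's lowering operators, with the normal modes that appear in \cite{GS}.

\begin{lemma}
Every ground state $\Phi\ne0$ of $\bH$ has a non-zero vacuum component.
\end{lemma}

\begin{proof}
Positivity of $D$ gives $K\ge0$. So $h^{-1/2}(h+2K)^{-1}h^{-1/2}$ is real, positive, compact and injective. Let $(\xi_n)$ be an orthonormal basis of real eigenvectors, with eigenvalues $\omega_n^{-2}$, where $\omega_n>0$. Put
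\[
f_n=h^{-1/2}\xi_n,\qquad g_n=\omega_n^2(h+2K)^{-1}f_n=h^{1/2}\xi_n.
\]
Then $f_n,g_n\in\Dom(h)$, $hf_n=g_n$ and $(h+2K)g_n=\omega_n^2f_n$.

Write $\Phi_M$ for the component of $\Phi$ with $\cN=M$. Testing the eigenvalue equation against $\cD$ shows that $\Phi_M\in\Dom(\bH_0)$ and that the equation holds sector by sector. On sequences whose components lie in $\Dom(\bH_0)$, the commutation relations give, for real $f\in\Dom(h)$,
\begin{align*}
[\bH,(a^*+a)(f)]&=(a^*-a)(hf),\\
[\bH,(a^*-a)(f)]&=(a^*+a)\big((h+2K)f\big).
\end{align*}
Consequently
\[
B_n=a(\omega_nf_n+g_n)+a^*(\omega_nf_n-g_n)\quad\text{satisfies}\quad[\bH,B_n]=-\omega_nB_n.
\]
The vector $\Psi=B_n\Phi$ lies in $\cF_+$, since $\langle\Phi,\cN\Phi\rangle<\infty$. It solves $\bH\Psi=(\lambda-\omega_n)\Psi$ sector by sector.

We show that $\Psi=0$ by Carleman's truncation argument. With $\Psi^{\le M}=\mathbf 1(\cN\le M)\Psi$,
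\begin{align*}
\omega_n\|\Psi^{\le M}\|^2&\le\langle\Psi^{\le M},(\bH-\lambda+\omega_n)\Psi^{\le M}\rangle=-\langle\Psi^{\le M},\bV(\Psi-\Psi^{\le M})\rangle\\
&\le C(M+1)\sum_{|M'-M|\le2}\|\Psi_{M'}\|^2.
\end{align*}
The right side has lower limit zero as $M\to\infty$, because $\sum_M\|\Psi_M\|^2<\infty$ and $\sum_M(M+1)^{-1}=\infty$. Thus $B_n\Phi=0$ for every $n$.

Let $\Phi_M$ be the first non-zero component of $\Phi$, and suppose $M\ge1$. The component $M-1$ of $B_n\Phi=0$ reads $a(\omega_nf_n+g_n)\Phi_M=0$. Contract $\Phi_M$ with basis vectors $v_m$ in all variables but one. For some choice the result is a non-zero vector $y\in\Dom(h)$. It is orthogonal to every $\omega_nf_n+g_n$, that is,
\[
\langle\xi_n,h^{1/2}y\rangle=-\omega_n\langle\xi_n,h^{-1/2}y\rangle.
\]
Parseval's identity then gives
\[
\|y\|^2=\langle h^{-1/2}y,h^{1/2}y\rangle=-\sum_n\omega_n|\langle\xi_n,h^{-1/2}y\rangle|^2\le0,
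\]
a contradiction.
\end{proof}

\subsection{Convergence of the energy and of the ground state}
Put $\lambda_N=E_N^{\MF}-Ne_{\Ha}$. Use $\cU_N^*\chi$, with $\chi\in\cD$ normalised, as a trial state. Proposition \ref{prop:core} and the fact that $\cD$ is a form core give $\limsup\lambda_N\le\lambda$.

Let $\psi_N$ be normalised ground states. By Proposition \ref{prop:coercive}, $\lambda_N$ is bounded, and $\cU_N\psi_N$ is bounded in the form domain of $\bH_0$. This domain embeds compactly in $\cF_+$. Hence every subsequence has a further subsequence along which
\[
\lambda_N\to\lambda'\le\lambda,\qquad\|\cU_N\psi_N-\Phi\|\to0,
\]
where $\Phi$ is a unit vector in the form domain of $\bH$. For $\chi\in\cD$, the eigenvalue equation of $\psi_N$ gives
\[
\langle\cU_N(H_N-Ne_{\Ha})\,\cU_N^*\chi,\cU_N\psi_N\rangle=\lambda_N\langle\chi,\cU_N\psi_N\rangle.
\]
By Proposition \ref{prop:core}, the limit of this identity is $\langle\bH\chi,\Phi\rangle=\lambda'\langle\chi,\Phi\rangle$. Since $\cD$ is a form core, $\bH\Phi=\lambda'\Phi$. Therefore $\lambda'=\lambda$, and $\Phi$ equals $\Phi^{\gs}$ up to a phase. This proves (iii).

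Choose the phase of $\psi_N$ so that $\langle\Phi^{\gs},\cU_N\psi_N\rangle\ge0$. Then every subsequential limit equals $\Phi^{\gs}$, and
\[
\|\psi_N-\cU_N^*\Phi^{\gs}\|\le\|\cU_N\psi_N-\Phi^{\gs}\|\to0.
\]
This proves (iv).\qed

\begin{thebibliography}{99}
\bibitem{BBCO} C. Brennecke, M. Brooks, C. Caraci, J. Oldenburg, \emph{A short proof of Bose-Einstein condensation in the Gross-Pitaevskii regime and beyond}, arXiv:2401.00784.
\bibitem{BSS} C. Brennecke, B. Schlein, S. Schraven, \emph{Bose-Einstein condensation with optimal rate for trapped bosons in the Gross-Pitaevskii regime}, arXiv:2102.11052.
\bibitem{CM} D. Cioranescu, F. Murat, \emph{A strange term coming from nowhere}, in: Topics in the Mathematical Modelling of Composite Materials, Birkh\"auser, 1997.
\bibitem{Dyson} F. J. Dyson, \emph{Ground-state energy of a hard-sphere gas}, Phys. Rev. 106 (1957), 20--26.
\bibitem{GS} P. Grech, R. Seiringer, \emph{The excitation spectrum for weakly interacting bosons in a trap}, Commun. Math. Phys. 322 (2013), 559--591.
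\bibitem{Lewin} M. Lewin, \emph{Mean-field limit of Bose systems: rigorous results}, arXiv:1510.04407.
\bibitem{LNSS} M. Lewin, P. T. Nam, S. Serfaty, J. P. Solovej, \emph{Bogoliubov spectrum of interacting Bose gases}, Comm. Pure Appl. Math. 68 (2015), 413--471.
\bibitem{LS02} E. H. Lieb, R. Seiringer, \emph{Proof of Bose-Einstein condensation for dilute trapped gases}, Phys. Rev. Lett. 88 (2002), 170409.
\bibitem{LS06} E. H. Lieb, R. Seiringer, \emph{Derivation of the Gross-Pitaevskii equation for rotating Bose gases}, Commun. Math. Phys. 264 (2006), 505--537.
\bibitem{LSY} E. H. Lieb, R. Seiringer, J. Yngvason, \emph{Bosons in a trap: a rigorous derivation of the Gross-Pitaevskii energy functional}, Phys. Rev. A 61 (2000), 043602.
\bibitem{LY} E. H. Lieb, J. Yngvason, \emph{Ground state energy of the low density Bose gas}, Phys. Rev. Lett. 80 (1998), 2504--2507.
\bibitem{MNO} A. Michelangeli, P. T. Nam, A. Olgiati, \emph{Ground state energy of mixture of Bose gases}, arXiv:1803.05413.
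\bibitem{NNRT} P. T. Nam, M. Napi\'orkowski, J. Ricaud, A. Triay, \emph{Optimal rate of condensation for trapped bosons in the Gross-Pitaevskii regime}, arXiv:2001.04364.
\bibitem{NNS} P. T. Nam, M. Napi\'orkowski, J. P. Solovej, \emph{Diagonalization of bosonic quadratic Hamiltonians by Bogoliubov transformations}, J. Funct. Anal. 270 (2016), 4340--4368.
\bibitem{NRT} P. T. Nam, J. Ricaud, A. Triay, \emph{The condensation of a trapped dilute Bose gas with three-body interactions}, arXiv:2110.08195.
\bibitem{NRS} P. T. Nam, N. Rougerie, R. Seiringer, \emph{Ground states of large bosonic systems: the Gross-Pitaevskii limit revisited}, Anal. PDE 9 (2016), 459--485.
\bibitem{Oli} M. Olivieri, \emph{A Lee-Huang-Yang type expansion for the thermodynamic energy density of a dilute mixture of Bose gases}, arXiv:2505.15976.
\bibitem{Ons} L. Onsager, \emph{Electrostatic interaction of molecules}, J. Phys. Chem. 43 (1939), 189--196.
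\bibitem{PS} L. Pitaevskii, S. Stringari, \emph{Bose-Einstein Condensation and Superfluidity}, Oxford University Press, 2016.
\bibitem{Rou} N. Rougerie, \emph{Scaling limits of bosonic ground states, from many-body to nonlinear Schr\"odinger}, arXiv:2002.02678.
\bibitem{Sei} R. Seiringer, \emph{The excitation spectrum for weakly interacting bosons}, Commun. Math. Phys. 306 (2011), 565--578.
\end{thebibliography}

\end{document}
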